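\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}


\begin{document}

\title{Hardy's inequality, variability and compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Hinz, T\"olle and
Viitasaari on the fractional Sobolev regularity of compositions of $BV$-functions
with possibly discontinuous paths. One weighted Hardy inequality, obtained by
integrating along rays, shows that the composition is well defined and also
controls its increments. The Sobolev estimate then takes a single application of
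H\"older's inequality. As a by-product we find that the theorem remains true at
the limiting order of smoothness.
\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$, and call any Borel map $X:[0,T]\to\R^n$ a \emph{path}. This note is
about the composition $\varphi\circ X$ of a path with a function $\varphi$ of
bounded variation. Since $\varphi$ is only an equivalence class and the range of
$X$ may be a null set, two things need proof: that $\varphi\circ X$ has a meaning,
and that it inherits some regularity from $X$. Hinz, T\"olle and Viitasaari derived
both from a condition they named \emph{variability}. It asks that the Riesz
potential $U^{1-s}\|D\varphi\|$ of the gradient measure, evaluated along $X$, be in
$L^p(0,T)$. Their result \cite[Theorem 5.11]{HTV22}, restated as Theorem
\ref{T:main} below, says that if $X$ has Sobolev smoothness $\theta$, then
$\varphi\circ X$ has any Sobolev smoothness $\beta<s\theta$. Our goal is a simpler
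proof of this theorem.

Estimates of this kind go back to Chen, Leskel\"a and Viitasaari,
\cite[Proposition 4.6]{CLV}, for H\"older paths in $\R$. H\"older paths in $\R^n$
were treated in \cite{HTV23}, and Sobolev paths in \cite{HTV22}. The proof in
\cite{HTV22} has four parts. First, variable paths spend no time in the approximate
discontinuity set of $\varphi$, \cite[Corollary 4.4]{HTV23}. Second, increments of
$\varphi$ are bounded by fractional maximal functions of $\|D\varphi\|$,
\cite[Proposition C.1]{HTV23}; this rests on the Poincar\'e inequality in $BV$,
\cite[Remark 3.45]{AFP}, and on the telescoping estimate \cite[Lemma 4.1]{AK}.
Third, the Gagliardo seminorm is estimated with the help of an embedding lemma,
\cite[Lemma 5.16 and Proposition 5.18]{HTV22}. Fourth, the integrability of
$\varphi\circ X$ is checked by a separate estimate, \cite[Proposition 5.19]{HTV22}.
In the last two parts the H\"older case is quoted from \cite{HTV23}. The later
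article \cite{HTV25} uses the same maximal function bound, and we know of no other
proof of the theorem.

Here the first two parts are replaced by one inequality,
\begin{equation}\label{E:intro}
\int_{\R^n}\frac{|\varphi(y)-\lambda|}{|y-x|^{n+s}}\,dy\le c\,U^{1-s}\|D\varphi\|(x)
\qquad\text{for some }\lambda=\lambda(x)\in\R .
\end{equation}
For smooth $\varphi$ it is the fundamental theorem of calculus followed by a change
of variables, and it passes to $BV$ by Fatou's lemma. The weight on the left is not
integrable at $x$, and this forces $\lambda$ to be the approximate limit of
$\varphi$ at $x$. So we need no Poincar\'e inequality, no chain of balls, no maximal
function and no fine properties of $BV$-functions. The third part becomes one
application of H\"older's inequality, which covers Sobolev and H\"older paths
together, and the fourth reduces to Fubini's theorem. Apart from basic measure
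theory and mollification we quote only the classical embedding of fractional Sobolev
spaces into H\"older spaces. As in \cite{HTV22}, it serves only to deduce statement
(ii) of the theorem from statement (i).

The tools themselves are not new. For smooth functions \eqref{E:intro} is a
classical weighted Hardy inequality. Its left hand side is the nonlinear fractional
derivative used by Spector, \cite{Spector}, and pointwise bounds for this and
related operators by Riesz potentials of the gradient are studied in
\cite{HMPa,HMPb}. Comparing two values of a function through an average over a
common ball is a standard device, see \cite{BH} or \cite[Section 7.8]{GT}. The idea
of inserting a two-point inequality into the Gagliardo seminorm is that of
\cite{HTV23,HTV22}. Our contribution is to observe that \eqref{E:intro} holds at
\emph{every} point of finite potential and carries the whole argument.

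Section \ref{S:Hardy} contains the proof of \eqref{E:intro}, and Section \ref{S:var}
the statement and proof of Theorem \ref{T:main}. Section \ref{S:limit} is a
supplement, not needed for that proof, in which we use \eqref{E:intro} to reach the
order $\beta=s\theta$.

\section{Riesz potentials and approximate limits}\label{S:Hardy}

Throughout, $s\in(0,1)$ and $\varphi\in BV(\R^n)$. That is, $\varphi\in L^1(\R^n)$
and its distributional gradient $D\varphi$ is a vector measure with finite total
variation measure $\|D\varphi\|$. We set
\[
k(z):=|z|^{1-s-n},\qquad
U(x):=U^{1-s}\|D\varphi\|(x):=\int_{\R^n}k(x-z)\,\|D\varphi\|(dz)\in[0,+\infty].
\]
The usual normalizing factor of the Riesz kernel is omitted, since it only affects
constants. The letter $c$ denotes constants that may change from line to line. In
this section they depend only on $n$ and $s$.

A number $\lambda\in\R$ is the \emph{approximate limit} of $\varphi$ at $x$ if
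$\fint_{B(x,\rho)}|\varphi-\lambda|\,dy\to0$ as $\rho\to0$, where $\fint$ denotes
the Lebesgue mean. There is at most one such number, and $S_\varphi$ is the set of
points at which there is none. A \emph{Lebesgue representative} of $\varphi$ is a
Borel function $\widetilde\varphi:\R^n\to\R$ that equals the approximate limit
outside $S_\varphi$. We fix one.

\begin{proposition}\label{P:Hardy}
If $U(x)<+\infty$, then $x\notin S_\varphi$ and
\begin{equation}\label{E:Hardy}
\int_{\R^n}\frac{|\varphi(y)-\widetilde\varphi(x)|}{|y-x|^{n+s}}\,dy\le c\,U(x).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $x=0$. For $\psi\in C^1(\R^n)$ we have
$|\psi(y)-\psi(0)|\le|y|\int_0^1|\nabla\psi(uy)|\,du$, and the substitution $z=uy$
gives
\begin{equation}\label{E:smooth}
\int_{\R^n}\frac{|\psi(y)-\psi(0)|}{|y|^{n+s}}\,dy
\le\int_0^1u^{s-1}\,du\int_{\R^n}|\nabla\psi(z)|\,k(z)\,dz
=\frac1s\int_{\R^n}|\nabla\psi|\,k\,dz .
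\end{equation}

Let $\eta$ be a smooth even probability density supported in $B(0,1)$, and let
$\eta_\varepsilon:=\varepsilon^{-n}\eta(\cdot/\varepsilon)$. Then
$\eta_\varepsilon\ast k\le c\,k$. Indeed, by homogeneity we may take
$\varepsilon=1$. For $|z|>2$ we have $\eta\ast k(z)\le k(z/2)=c\,k(z)$, and for
$|z|\le2$ we have $\eta\ast k(z)\le\|\eta\|_\infty\int_{B(0,3)}k\le c\,k(z)$.

The smooth functions $\varphi_\varepsilon:=\eta_\varepsilon\ast\varphi$ satisfy
$|\nabla\varphi_\varepsilon|\le\eta_\varepsilon\ast\|D\varphi\|$. By
\eqref{E:smooth} and Fubini's theorem,
\[
\int_{\R^n}\frac{|\varphi_\varepsilon(y)-\varphi_\varepsilon(0)|}{|y|^{n+s}}\,dy
\le\frac1s\int_{\R^n}\eta_\varepsilon\ast k\;d\|D\varphi\|\le c\,U(0).
\]
Let $\varepsilon\to0$ along a sequence for which $\varphi_\varepsilon\to\varphi$
a.e.\ and $\varphi_\varepsilon(0)$ tends to some $\lambda\in[-\infty,+\infty]$.
Fatou's lemma yields $\int_{\R^n}|\varphi(y)-\lambda|\,|y|^{-n-s}dy\le c\,U(0)$.
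Hence $\lambda$ is finite, and
\begin{equation}\label{E:mean}
\fint_{B(0,\rho)}|\varphi-\lambda|\,dy\le c\,\rho^s\,U(0),\qquad\rho>0 .
\end{equation}
Therefore $0\notin S_\varphi$ and $\lambda=\widetilde\varphi(0)$.
\end{proof}

\begin{corollary}\label{C:twopoint}
If $U(x)$ and $U(x')$ are finite, then
\[
|\widetilde\varphi(x)-\widetilde\varphi(x')|\le c\,|x-x'|^s\,\big(U(x)+U(x')\big).
\]
\end{corollary}

\begin{proof}
Let $\rho:=|x-x'|>0$. The open ball of radius $\rho/2$ around $(x+x')/2$ lies in
both $B(x,\rho)$ and $B(x',\rho)$. Averaging the triangle inequality over it, we
obtain
\begin{equation}\label{E:triangle}
|\widetilde\varphi(x)-\widetilde\varphi(x')|
\le2^n\fint_{B(x,\rho)}|\varphi-\widetilde\varphi(x)|\,dy
+2^n\fint_{B(x',\rho)}|\varphi-\widetilde\varphi(x')|\,dy .
\end{equation}
Now use \eqref{E:mean} at $x$ and at $x'$.
\end{proof}

\section{Variability and compositions}\label{S:var}

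For $\theta\in(0,1)$, $1\le q<+\infty$ and a function $f$ on $(0,T)$, scalar or
vector valued, let
\[
[f]_{\theta,q}:=\left(\int_0^T\!\!\int_0^T
\frac{|f(t)-f(\tau)|^q}{|t-\tau|^{1+\theta q}}\,d\tau\,dt\right)^{1/q},
\qquad
[f]_{\theta,\infty}:=\sup_{t\ne\tau}\frac{|f(t)-f(\tau)|}{|t-\tau|^\theta}.
\]
The space $W^{\theta,q}$ consists of all $f\in L^q$ with $[f]_{\theta,q}<+\infty$.
Following \cite{HTV22}, we write $W^{\theta,\infty}$ for the space of bounded
$\theta$-H\"older functions. An equivalence class belongs to it if one of its
representatives does.

\begin{definition}\label{D:var}
Let $1\le p<+\infty$. A path $X$ is \emph{$(s,p)$-variable with respect to
$\varphi$}, in symbols $X\in V(\varphi,s,p)$, if $t\mapsto U(X_t)$ is in $L^p(0,T)$.
\end{definition}

\begin{remark}
This is the condition used in \cite[Remark 5.2 (iii) and the proof of Theorem
5.11]{HTV22}, and it is how the same authors state the definition in
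\cite[Section 3.1]{HTV25}. In the displayed formula of \cite[Definition 5.1]{HTV22}
the potential is integrated only over $\overline{X([0,T])}$. That restriction cannot
be taken literally. For $n=2$, $T=1$, $X_t=(t,0)$ and $\varphi(x)=(|x|^{-1/2}-1)_+$
the restricted potential vanishes, while $\varphi\circ X\notin L^2(0,1)$. This would
contradict the theorem with $p=r=2$ and $q=+\infty$.
\end{remark}

If $X\in V(\varphi,s,p)$, then $U(X_t)<+\infty$ for a.e.\ $t$, and by Proposition
\ref{P:Hardy} we have $X_t\notin S_\varphi$ for these $t$. The following definition
is therefore independent of the choice of $\widetilde\varphi$.

\begin{definition}
For $X\in V(\varphi,s,p)$ the \emph{composition} $\varphi\circ X$ is the class of
$t\mapsto\widetilde\varphi(X_t)$ modulo Lebesgue null sets of $(0,T)$.
\end{definition}

We can now state \cite[Theorem 5.11]{HTV22}. From here on, constants may depend on
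$n$, $s$, $p$, $q$, $r$, $\theta$, $\beta$ and $T$, but not on $\varphi$ or $X$.

\begin{theorem}[Hinz, T\"olle, Viitasaari]\label{T:main}
Let $s,\theta\in(0,1)$, $1\le p<+\infty$, $1\le q\le+\infty$ and
$\varphi\in BV(\R^n)$, and let $X$ be a path in
$W^{\theta,q}(0,T;\R^n)\cap V(\varphi,s,p)$.
\begin{enumerate}
\item[(i)] Whenever $r\ge1$, $\frac1p+\frac sq\le\frac1r$ and $0<\beta<s\theta$, the
composition $\varphi\circ X$ belongs to $W^{\beta,r}(0,T)$ and satisfies
\begin{equation}\label{E:main}
[\varphi\circ X]_{\beta,r}\le c\,[X]_{\theta,q}^s\,
\big\|U^{1-s}\|D\varphi\|(X_\cdot)\big\|_{L^p(0,T)} .
\end{equation}
\item[(ii)] Suppose that $\frac1p+\frac sq<s\theta$. Then
$X\in W^{\theta',\infty}(0,T;\R^n)$ for $0<\theta'\le\theta-\frac1q$, and
$\varphi\circ X\in W^{\beta,\infty}(0,T)$ for $0<\beta<s\theta-\frac1p-\frac sq$.
\end{enumerate}
\end{theorem}

For (ii) we use the classical embedding \cite[Theorem 8.2]{DNPV}: if
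$1\le r<+\infty$ and $\frac1r<\sigma<1$, then
\begin{equation}\label{E:Morrey}
W^{\sigma,r}(0,T)\subset W^{\sigma-\frac1r,\infty}(0,T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) Write $f(t):=\widetilde\varphi(X_t)$, $g(t):=U(X_t)$ and
$\delta:=s\theta-\beta>0$. By Corollary \ref{C:twopoint},
\[
\frac{|f(t)-f(\tau)|}{|t-\tau|^\beta}
\le c\left(\frac{|X_t-X_\tau|}{|t-\tau|^\theta}\right)^{s}
\cdot|t-\tau|^\delta\big(g(t)+g(\tau)\big)
\qquad\text{for a.e. }(t,\tau)\in(0,T)^2 .
\]
We take norms with respect to the measure $|t-\tau|^{-1}d\tau\,dt$. The $L^r$-norm
of the left hand side is $[f]_{\beta,r}$. The $L^{q/s}$-norm of the factor
involving $X$ is at most $[X]_{\theta,q}^s$, also for $q=+\infty$. Define $m$ by
$\frac1m=\frac1r-\frac sq$, so that $r\le m\le p$. H\"older's inequality and the
symmetry in $t$ and $\tau$ give
\[
[f]_{\beta,r}\le c\,[X]_{\theta,q}^s
\left(\int_0^Tg(t)^m\int_0^T|t-\tau|^{\delta m-1}\,d\tau\,dt\right)^{1/m}.
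\]
The inner integral is at most $2T^{\delta m}/(\delta m)$, and $m\le p$. This proves
\eqref{E:main}. Since $|t-\tau|\le T$, we also have
\[
\int_0^T\!\!\int_0^T|f(t)-f(\tau)|^r\,dt\,d\tau\le T^{1+\beta r}[f]_{\beta,r}^r<+\infty .
\]
Thus $f-f(\tau)\in L^r(0,T)$ for some $\tau$, and so $f\in L^r(0,T)$.

(ii) Let $\frac1r:=\frac1p+\frac sq<1$. By (i) we have
$\varphi\circ X\in W^{\sigma,r}(0,T)$ for $\sigma:=\beta+\frac1r<s\theta$, and
\eqref{E:Morrey} gives $\varphi\circ X\in W^{\beta,\infty}(0,T)$. The hypothesis
also implies $\frac1q<\theta$. Hence $X$ is H\"older of order $\theta-\frac1q$, by
\eqref{E:Morrey} applied to its components if $q<+\infty$ and by assumption if
$q=+\infty$. On a bounded interval it is then H\"older of every smaller order.
\end{proof}

\section{The limiting order}\label{S:limit}

Corollary \ref{C:twopoint} uses \eqref{E:Hardy} on one ball at a time, although
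\eqref{E:Hardy} controls all scales together. In this supplementary section we use
the additional information to remove the loss of smoothness in Theorem
\ref{T:main}. For $n=p=r=1$ and $q=+\infty$ an estimate of order $s\theta$ is
already contained in \cite[Proposition 4.6]{CLV}. We have not found the general case
in the literature.

\begin{theorem}\label{T:limit}
Statement (i) of Theorem \ref{T:main} also holds for $\beta=s\theta$, and statement
(ii) also holds for $\beta=s\theta-\frac1p-\frac sq$.
\end{theorem}

\begin{proof}
It is enough to prove \eqref{E:main} for $\beta=s\theta$, since the rest follows as
before. We keep the notation $f$ and $g$ and set
\[
G(t):=\left(\int_0^T\frac{|X_t-X_\tau|^q}{|t-\tau|^{1+\theta q}}\,d\tau\right)^{1/q}
\quad\text{if }q<+\infty,\qquad
G(t):=[X]_{\theta,\infty}\quad\text{if }q=+\infty .
\]
In both cases $\|G\|_{L^q(0,T)}=[X]_{\theta,q}$. Fix $t$ such that $g(t)$ and $G(t)$
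are finite, and let $\omega_t(d\tau):=|t-\tau|^{-1-s\theta r}d\tau$ on $(0,T)$. We
claim that
\begin{equation}\label{E:weak}
\omega_t\big(\{\tau:|X_t-X_\tau|>a\}\big)\le c\,\big(G(t)/a\big)^{sr},\qquad a>0 .
\end{equation}
If $G(t)=0$, the set in question is null. Otherwise define $\ell>0$ by
$\ell^\theta=a/G(t)$. The times with $|t-\tau|\ge\ell$ contribute at most
$c\,\ell^{-s\theta r}=c\,(G(t)/a)^{sr}$. The times with $|t-\tau|<\ell$ contribute
nothing if $q=+\infty$. If $q<+\infty$, then $q>sr$, and they contribute at most
\[
\int_{\{|t-\tau|<\ell\}}\frac{|X_t-X_\tau|^q}{a^q}\,\omega_t(d\tau)
\le\ell^{\theta(q-sr)}\big(G(t)/a\big)^q=\big(G(t)/a\big)^{sr}.
\]
This shows \eqref{E:weak}.

By Proposition \ref{P:Hardy} the measure
$\nu_t(dy):=|\varphi(y)-f(t)|\,|y-X_t|^{-n-s}dy$ has total mass at most $c\,g(t)$.
Let $A(t,\tau)$ be the mean of $|\varphi-f(t)|$ over $B(X_t,|X_t-X_\tau|)$, with
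$A(t,\tau):=0$ if $X_t=X_\tau$. Then
\[
A(t,\tau)\le c\int_{\R^n}\mathbf 1_{\{|X_t-X_\tau|>|y-X_t|\}}\,|y-X_t|^s\,\nu_t(dy).
\]
Minkowski's integral inequality and \eqref{E:weak} with $a=|y-X_t|$ yield
\[
\|A(t,\cdot)\|_{L^r(\omega_t)}\le c\,G(t)^s\,\nu_t(\R^n)\le c\,G(t)^s\,g(t).
\]
By \eqref{E:triangle} we have $|f(t)-f(\tau)|\le2^n(A(t,\tau)+A(\tau,t))$ for a.e.\
$(t,\tau)$. Symmetry and H\"older's inequality now give
\[
[f]_{s\theta,r}\le c\,\|G^sg\|_{L^r(0,T)}\le c\,[X]_{\theta,q}^s\,\|g\|_{L^p(0,T)}.
\qedhere
\]
\end{proof}

\end{document}
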